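\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ht}{Ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
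\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rational points on isotrivial del Pezzo surfaces of degree $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G35; Secondary 14G05, 11G05}

\begin{abstract}
V\'arilly-Alvarado showed that rational points are Zariski dense on most del Pezzo surfaces $w^2=z^3+F(x,y)$ over $\Q$, provided that Tate--Shafarevich groups are finite. We extend his theorem to number fields. We then remove the finiteness hypothesis in two situations. Over any field of characteristic $0$, we prove density whenever $F$ is a linear form times a reducible quintic form. Over $\Q$, we prove density for $F=Ax^6+By^6$, for each fixed $A\neq0$ and all but $O(H^{1-\delta})$ integers $|B|\le H$. This last result uses the recent converse theorem for Selmer corank one.
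\end{abstract}

\maketitle

\section{Introduction}

\subsection{A sample result}
A del Pezzo surface of degree $1$ always has a rational point, and over a number field its rational points are expected to be Zariski dense. This is open even for the surfaces
\begin{equation}\label{eq:X}
X_F\colon\quad w^2=z^3+F(x,y)
\end{equation}
in $\PP_k(1,1,2,3)$, where $F$ is a squarefree sextic form over a field $k$ of characteristic $0$. V\'arilly-Alvarado \cite[Theorem~2.1]{VA} proved density for $k=\Q$ under mild conditions on $F$, assuming that elliptic curves of $j$-invariant $0$ have finite Tate--Shafarevich groups. Our aim is to lift the restriction on the ground field and, where we can, to do without the conjecture. The following theorem does both.

\begin{theorem}\label{T:quintic}
Let $k$ be a field of characteristic $0$, and let $F\in k[x,y]$ be a squarefree sextic form that is the product of a linear form and a reducible quintic form. Then $X_F$ contains infinitely many curves that are images of $k$-morphisms $\PP^1_k\to X_F$. In particular, $X_F(k)$ is Zariski dense.
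\end{theorem}

Our other results are stated in \S\ref{S:results}.

\begin{remark}
The hypothesis holds if $F$ splits over $k$, so it places no restriction on the geometric isomorphism class of $X_F$. It is also unaffected by scaling $F$. Hence it covers surfaces of Picard rank $1$ over every number field. Indeed, if $X_{d^3F}$ has Picard rank greater than $1$, then the quadratic character attached to $d$ occurs in the geometric Mordell--Weil group of the elliptic surface described below, and this happens for at most eight classes $d\in k^\times/k^{\times2}$.
\end{remark}

\subsection{The elliptic fibration}
For $D\in k^\times$ let $E_D$ be the elliptic curve $w^2=z^3+D$. It depends only on $D$ modulo sixth powers. The blow-up $\calE$ of $X_F$ at $[0:0:1:1]$ is a rational elliptic surface over $\PP^1_k$. If $t=[m:n]$ is not a zero of $F$, we write $F(t)$ for the class of $F(m,n)$ modulo sixth powers, so that the fiber $\calE_t$ is $E_{F(t)}$. By \cite[\S3]{VA}, every del Pezzo surface of degree $1$ with isotrivial fibration has the form~\eqref{eq:X}.

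The set $X_F(k)$ is Zariski dense as soon as infinitely many fibers have positive rank. We produce such fibers in three ways: from explicit rational curves, from the parity of Selmer ranks, and from upper bounds for Selmer groups. The last two methods use the $3$-isogeny $E_D\to E_{-27D}$ in place of the root number formulae of \cite{VA}.

\subsection*{Outline of the paper}
Section~\ref{S:results} contains the remaining statements and a comparison with earlier work. Theorem~\ref{T:quintic} is proved in \S\ref{S:curves}. In \S\ref{S:ratio} we recall the Selmer ratio of the $3$-isogeny. In \S\ref{S:sieve} we establish a squarefree sieve for binary sextics over number fields, which gives Theorem~\ref{T:fields} in \S\ref{S:fields}. In \S\ref{S:average} we average Selmer groups over arithmetic progressions, and in \S\ref{S:diagonal} we deduce Theorem~\ref{T:diagonal}.

\section{Main results}\label{S:results}

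\subsection{Sextic twists over number fields}
Densities of subsets of $\PP^1(k)$ are taken with respect to the height.

\begin{theorem}\label{T:fields}
Let $k$ be a number field and let $F\in k[x,y]$ be a squarefree sextic form. Suppose that
\begin{equation}\label{eq:Galois}
\sqrt{-3}\notin k(\theta)\qquad\text{for some zero }\theta\in\PP^1(\bar k)\text{ of }F.
\end{equation}
\begin{enumerate}
\item Let $S$ be a finite set of places and let $U\subseteq\prod_{v\in S}\PP^1(k_v)$ be open and nonempty. The points $t\in\PP^1(k)$ that lie in $U$, and for which $\calE_t$ is smooth with $3^\infty$-Selmer group of odd corank, have positive lower density.
\item Assume that the Tate--Shafarevich groups of the smooth fibers have finite $3$-primary parts. Then the set of $t\in\PP^1(k)$ for which $\calE_t$ has positive rank has positive lower density, and it is dense in $\prod_v\PP^1(k_v)$. The set $X_F(k)$ is Zariski dense, and it is dense in $X_F(k_v)$ for each real place $v$.
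\end{enumerate}
\end{theorem}

For $k=\Q$, condition~\eqref{eq:Galois} is the one in \cite[Theorem~2.1]{VA}. Part (2) contains that theorem, together with the sextic case of the approximation result \cite[Theorem~2.6]{VA}, now with no excluded places.

\subsection{Diagonal surfaces}
Call a pair $(A,B)$ of nonzero integers \emph{exceptional} if the rational points of $w^2=z^3+Ax^6+By^6$ are not Zariski dense. If Tate--Shafarevich groups are finite, then $3AB$ is a square for every exceptional pair \cite[Theorem~1.1]{VA}. Without that assumption we prove the following bounds.

\begin{theorem}\label{T:diagonal}
There is an absolute constant $\delta>0$ with the following properties.
\begin{enumerate}
\item For each $A\neq0$, the number of exceptional pairs $(A,B)$ with $|B|\le H$ is $O_A(H^{1-\delta})$.
\item The number of exceptional pairs with $|A|,|B|\le H$ is $O(H^{2-\delta})$.
\end{enumerate}
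\end{theorem}

For example, for each $A$ the rational points are dense for almost all primes $B$. The proof uses the Selmer converse theorem of \cite{OA}, stated below as Theorem~\ref{T:converse}, which is at present available as a preprint. Theorems~\ref{T:quintic} and~\ref{T:fields} do not depend on it.

\subsection{Related work and open cases}
Desjardins \cite{Des} proved density unconditionally for isotrivial rational elliptic surfaces over $\Q$ with $j\neq0$. For $j=0$ and $k=\Q$, Diao \cite{Diao} removed the hypothesis on fixed prime divisors from \cite[Theorem~2.1]{VA} and showed that both root numbers occur with positive density. Both \cite{VA} and \cite{Diao} use the sieve of Greaves \cite{Greaves} over $\Z$, whose strategy we adapt in \S\ref{S:sieve}. The idea of changing parity by forcing a square factor into $F(t)$ is taken from \cite{VA}.

Suppose that $F$ has a linear factor. Ulas \cite{Ulas2} proved density over $\Q$ when an auxiliary elliptic curve depending on $F$ has positive rank. Salgado and van Luijk \cite{SvL} generalized his construction and proved density in the presence of a \emph{nodal} fiber over a rational point, by using two rational points at infinity on an auxiliary curve. All singular fibers of $\calE$ are cuspidal, so that result does not apply here. One half of \S\ref{S:curves} applies their idea to a different auxiliary curve, built from two cuspidal fibers. Other families are treated in \cite{Ulas1,Jabara,DN}, and unirational examples are found in \cite{KM,CLOP}.

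For diagonal surfaces, Desjardins and Winter \cite{DW} reduced density to the existence of one suitable fiber of positive rank. To find such a fiber we prove a version, uniform over arithmetic progressions, of an average computed by Bhargava, Elkies and Shnidman \cite{BES}. We combine it with a Fourier argument in the spirit of S\'ark\"ozy's theorem \cite{Sarkozy}.

We do not prove density for every $F$. It remains conditional for a general sextic, and for a linear form times a general quintic. When all smooth fibers have even Selmer corank, it remains open in general even if Tate--Shafarevich groups are finite.

\section{Proof of Theorem~\ref{T:quintic}}\label{S:curves}

We move the zero of the linear factor to $[1:0]$. Then $f(t)=F(t,1)$ is a squarefree reducible polynomial of degree $5$. Let $\nu$ be an indeterminate.

\begin{lemma}\label{L:curve}
Suppose that $W^2=Z^3+\nu^6f(\tau)$ with $W,Z,\tau\in k(\nu)$ and $\tau\notin k$. Then the conclusion of Theorem~\ref{T:quintic} holds.
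\end{lemma}

\begin{proof}
The point $\sigma=(Z/\nu^2,W/\nu^3)$ lies on the curve $E_{f(\tau)}$ over $k(\nu)$. This curve becomes isomorphic to $E_1$ after we adjoin a sixth root of $f(\tau)$, and the torsion points of $E_1$ have constant coordinates. So if $\sigma$ were torsion, then $Z^3/(\nu^6f(\tau))$ would be constant. According as this constant is zero or not, $f(\tau)$ would be a square or a cube in $\bar k(\nu)$. Both are impossible, since the curves $w^2=f(t)$ and $z^3=f(t)$ have genus $2$ and $4$.

Each multiple $n\sigma$ with $n\ge1$ thus defines a nonconstant morphism $\PP^1_k\to X_F$. A curve in $X_F$ has only finitely many $k(\nu)$-points with $x/y=\tau$, so these morphisms have infinitely many distinct images.
\end{proof}

Since $f$ is reducible, it has a factor of degree $2$ or a root in $k$.

\subsection{A quadratic factor}
Write $f=gh$, where $g=\sum g_it^i$ has degree $2$ and $h=\sum h_it^i$ is monic of degree $3$. Put $\mu=\nu^6/4$ and $\kappa=(h_2-\mu g_2)/3$. Then
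\[
h(t)-\mu g(t)-(t+\kappa)^3=(h_1-\mu g_1-3\kappa^2)\,t+(h_0-\mu g_0-\kappa^3).
\]
As $g_2\ne0$, the two coefficients on the right have degrees $2$ and $3$ in $\mu$. The root $\tau$ of this linear polynomial is therefore nonconstant. We have
\[
\bigl(h(\tau)+\mu g(\tau)\bigr)^2=\bigl(h(\tau)-\mu g(\tau)\bigr)^2+4\mu f(\tau)=(\tau+\kappa)^6+\nu^6f(\tau),
\]
and Lemma~\ref{L:curve} applies.

\subsection{A rational root}
After a translation, $f(0)=0$. Write
\[
\nu^6f(t)=6mt^5+f_4t^4+f_3t^3+f_2t^2+f_1t.
\]
Here $m$ is a nonzero constant multiple of $\nu^6$, and each $f_i$ is a constant multiple of $m$. For parameters $a,r$ put
\[
Z(t)=t^2+2at+r^2,\qquad W(t)=t^3+b_2t^2+b_1t+r^3,
\]
where $b_2=3a+3m$ and $2b_1=12a^2+3r^2+f_4-b_2^2$. Expanding gives
\[
W(t)^2-Z(t)^3-\nu^6f(t)=e_3t^3+e_2t^2+e_1t,
\]
with
\begin{align*}
e_3&=(r-a)^2(2r+a)+9m(r^2-5a^2)-81m^2a-27m^3+3(a+m)f_4-f_3,\\
e_2&=b_1^2+2b_2r^3-12a^2r^2-3r^4-f_2,\\
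e_1&=2b_1r^3-6ar^4-f_1.
\end{align*}
The cubic $e_3=0$ in the $(a,r)$-plane has the asymptote $a=19m-2r$. On this line,
\[
e_3=(1416m^2-6f_4)\,r-10952m^3+60mf_4-f_3.
\]
So $e_3$ vanishes if we choose
\[
r=\frac{10952m^3-60mf_4+f_3}{1416m^2-6f_4},\qquad a=19m-2r.
\]
All our quantities are now rational functions of $m$. At $m=\infty$ the function $r/m$ takes the value $r_0=1369/177$. The values of $e_2/m^4$ and $e_1/m^5$ there are polynomials in $r_0$ over $\Z[1/2]$, with leading terms
\[
\Bigl(\frac{225}{4}-12-48-3\Bigr)r_0^4=-\frac{27}{4}r_0^4
\qquad\text{and}\qquad (15+12)\,r_0^5=27r_0^5.
\]
Since $r_0$ has $59$-adic valuation $-1$, neither value is zero. Hence $\tau=-e_1/e_2$ is well defined and has a pole at $m=\infty$. It satisfies $W(\tau)^2=Z(\tau)^3+\nu^6f(\tau)$, and Lemma~\ref{L:curve} completes the proof of Theorem~\ref{T:quintic}.\qed

\section{Selmer ratios and flipping}\label{S:ratio}

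Let $k$ be a number field and let $D\in k^\times$. Let $\phi\colon E_D\to E_{-27D}$ be the isogeny with kernel $M_D=\{O,(0,\pm\sqrt D)\}$, and let $\hat\phi$ be its dual. For a place $v$, let $L_v\subseteq H^1(k_v,M_D)$ be the image of $E_{-27D}(k_v)$. Following \cite{BES}, define the \emph{Selmer ratios}
\[
c_v(D)=\frac{\#L_v}{\#M_D(k_v)},\qquad c(D)=\prod_vc_v(D).
\]
Each $c_v(D)$ is a power of $3$ that depends only on the class of $D$ in $k_v^\times/k_v^{\times6}$. At a real place it equals $1/3$ if $D>0$ and $1$ if $D<0$. For $k=\Q$, the local Euler characteristic formula gives $\#H^1(\Q_p,M_D)\le27$, so $|\log_3c_p(D)|\le3$.

\begin{lemma}[Flipping]\label{L:flip}
Let $v$ be a finite place not dividing $6$.
\begin{enumerate}
\item If $v(D)\equiv0$ or $1\bmod6$, then $c_v(D)=1$.
\item If $v(D)\equiv2\bmod6$ and $\sqrt{-3}\notin k_v$, then $c_v(D)=1/3$ when $D\in k_v^{\times2}$, and $c_v(D)=3$ otherwise.
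\end{enumerate}
\end{lemma}

\begin{proof}
As $v\nmid3$, the ratio $c_v(D)$ is the Tamagawa number of $E_{-27D}$ divided by that of $E_D$ \cite[Lemma~3.8]{Schaefer}. In (1) the reduction type is $\mathrm I_0$ or $\mathrm{II}$, and both numbers are $1$. In (2) the type is $\mathrm{IV}$, so $E_D$ has Tamagawa number $3$ if $D$ is a square in $k_v$ and $1$ otherwise. Exactly one of $D$ and $-27D$ is a square.
\end{proof}

We use two consequences of Cassels' duality \cite{Cassels}; for the second, see \cite{DD}. If neither $D$ nor $-3D$ is a square, then
\begin{equation}\label{eq:Cassels}
\#\Sel_\phi(E_D)=c(D)\cdot\#\Sel_{\hat\phi}(E_{-27D}).
\end{equation}
For every $D$,
\begin{equation}\label{eq:parity}
\operatorname{corank}\Sel_{3^\infty}(E_D)\equiv\log_3c(D)\pmod2.
\end{equation}

\begin{theorem}[{\cite{OA}}]\label{T:converse}
Let $E/\Q$ be an elliptic curve and let $p$ be any prime. If $\Sel_{p^\infty}(E)$ has corank $r\le1$, then $E(\Q)$ has rank $r$.
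\end{theorem}

\begin{corollary}\label{C:rank}
Let $D\in\Q^\times$, and suppose that neither $D$ nor $-3D$ is a square. If $c(D)=1/3$ and $\Sel_\phi(E_D)=0$, then $E_D(\Q)$ has rank $1$.
\end{corollary}

\begin{proof}
Put $E'=E_{-27D}$. Neither $\ker\phi$ nor $\ker\hat\phi$ has a nonzero rational point. Hence $E'(\Q)[3]=0$, and the sequence
\[
0\to\Sel_{\hat\phi}(E')\to\Sel_3(E')\to\Sel_\phi(E_D)
\]
is exact. By~\eqref{eq:Cassels}, the group $\Sel_3(E')$ has order $3$. The Cassels--Tate pairing is alternating, so $\Sel_{3^\infty}(E')$ has corank $1$; compare \cite[Corollary~1.3]{CTS}. Now apply Theorem~\ref{T:converse}.
\end{proof}

\section{A squarefree sieve over number fields}\label{S:sieve}

Fix a number field $k$ with ring of integers $\calO$, and a squarefree sextic form $F$ over $k$. Implied constants in this section depend only on $k$ and $F$. We normalize absolute values so that the product formula holds, and put $\Ht([m:n])=\prod_v\max(|m|_v,|n|_v)$. By Schanuel's theorem, the number of points of height at most $T$ is asymptotic to a positive constant times $T^2$.

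Choose a finite set $S_0$ that contains the infinite places, the primes dividing $6$, and the primes of norm less than $200$. We take it so large that, outside $S_0$, the form $F$ and its irreducible factors are integral and primitive, and $\disc F$ is a unit. If $t=[m:n]$ is not a zero of $F$, let $\ff(t)$ be the part prime to $S_0$ of the ideal $(F(m,n))(m,n)^{-6}$. It is integral, and $\Nm\ff(t)\ll\Ht(t)^6$. Similarly, a factor of $F$ of degree $e$ contributes a divisor of $\ff(t)$ of norm $O(\Ht(t)^e)$, and distinct irreducible factors contribute coprime divisors.

\begin{lemma}\label{L:gap}
Let $\fa$ be a nonzero ideal and let $\xi\in\PP^1(\calO/\fa)$. The number of $t\in\PP^1(k)$ of height at most $T$ that reduce to $\xi$ is $O(1+T^2/\Nm\fa)$.
\end{lemma}

\begin{proof}
For two distinct such points $[m:n]$ and $[m':n']$, put
\[
\delta_v=\frac{|mn'-m'n|_v}{\max(|m|_v,|n|_v)\max(|m'|_v,|n'|_v)}.
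\]
Then $\prod_v\delta_v\ge T^{-2}$ and $\prod_{v\nmid\infty}\delta_v\le1/\Nm\fa$, so $\prod_{v\mid\infty}\delta_v\ge\Nm\fa/T^2$. The compact manifold $\prod_{v\mid\infty}\PP^1(k_v)$ has dimension $d=[k:\Q]$. It is covered by $O(1+\epsilon^{-d})$ sets of diameter at most $\epsilon$, and $\prod_{v\mid\infty}\delta_v\ll\epsilon^d$ for two points in the same set. If $\epsilon^d$ is a small enough multiple of $\Nm\fa/T^2$, each set contains at most one of our points.
\end{proof}

\begin{proposition}\label{P:sieve}
Let $z\ge1$. The number of $t$ of height at most $T$ such that $\fp^2\mid\ff(t)$ for some prime $\fp$ of norm greater than $z$ is $O(T^2/z)+o(T^2)$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Put $P=T^2\sqrt{\log T}$. The form $F$ has at most six zeros in $\PP^1(\calO/\fp^2)$ for $\fp\notin S_0$. By Lemma~\ref{L:gap}, the primes with $z<\Nm\fp\le P$ account for $O(T^2/z+P/\log P)$ points.

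Suppose now that $\ff(t)=\fp^2\fa$ with $\Nm\fp>P$. Then $\Nm\fa\ll T^2/\log T$. The ideal $\fp^2$ comes from a single irreducible factor of $F$, which for large $T$ must have degree at least $5$. We attach to $t$ the pair $(\fa,\xi)$, where $\xi\in\PP^1(\calO/\fa)$ is the reduction of $t$. We sort the pairs according to the power $L=2^i$ for which $T^2/(2L)<\Nm\fa\le T^2/L$. Thus $\log T\ll L\le T^2$.

\emph{Step 1: counting pairs.} We claim that, for given $L$ and a squarefree ideal $\fd$, the number of pairs that occur with $\fd\mid\fa$ is
\begin{equation}\label{eq:pairs}
O\left(6^{\omega(\fd)}\frac{T^2\log L}{L\,\Nm\fd}\right),
\end{equation}
where $\omega$ counts prime factors. Let $K$ be the \'etale $k$-algebra of the zero scheme of $F$. By Hensel's lemma, the zeros of $F$ modulo a power of $\fq\notin S_0$ correspond to the primes of $K$ of degree one over $\fq$. Hence $(\fa,\xi)$ determines, and is determined by, an ideal $\fA$ of $\calO_K$ of norm $\Nm\fa$. If $\fd\mid\fa$, then $\fA$ is divisible by one of at most $6^{\omega(\fd)}$ ideals of norm $\Nm\fd$. A number field has $O(R)$ ideals of norm at most $R$, so~\eqref{eq:pairs} follows when $F$ is irreducible.

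Otherwise $F$ has factors of degrees $1$ and $5$, and $\fA=(\fA_1,\fA_2)$ with $\Nm\fA_1\ll T$ and $\Nm\fA_2\ll T^5/P^2\le T$. After removing the known divisor, we count pairs of ideals whose norms are at most $R_1$ and $R_2$ and have product at most $R=T^2/(L\,\Nm\fd)$, where $R_1R_2\ll LR$. Those with first norm at most $R/R_2$ contribute $O(R)$. So does each of the $O(\log L)$ dyadic ranges between $R/R_2$ and $R_1$. This proves~\eqref{eq:pairs}.

\emph{Step 2: counting the points attached to a pair.} Let $\fQ$ be the product of the $j$ primes of smallest norm outside $S_0$, with $j$ maximal subject to $\Nm\fQ\le L$. Then $j\gg i/\log i$ for large $i$, and $\fp\nmid\fQ$. Fix $(\fa,\xi)$ and put $\fQ'=\fQ/\gcd(\fa,\fQ)$.

The ideal $\fa$ determines the parity of every valuation of $F(m,n)$ outside $S_0$. So $F(m,n)$ lies in one of $O(1)$ classes modulo squares. Fix this class and let $\fq\mid\fQ'$. The reduction of $t$ modulo $\fq$ then lifts to two points on a fixed quadratic twist of the genus $2$ curve $w^2=F(x,y)$. By the Weil bound it takes at most
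\[
\tfrac12\bigl(\Nm\fq+1+4\sqrt{\Nm\fq}\bigr)\le\tfrac23\Nm\fq
\]
values. Apply Lemma~\ref{L:gap} to the modulus $\fa\fQ'$. Since $\Nm\fQ'\le L$, the number of points attached to $(\fa,\xi)$ is
\[
\ll L\,(2/3)^{\omega(\fQ')}=L\,(2/3)^j\sum_{\fd\mid\gcd(\fa,\fQ)}2^{-\omega(\fd)}.
\]

By~\eqref{eq:pairs}, the total for $L=2^i$ is
\[
\ll T^2\,i\,(2/3)^j\prod_{\fq\mid\fQ}(1+3/\Nm\fq)\le T^2\,i\,(3/4)^j.
\]
The series $\sum_i i\,(3/4)^j$ converges, and only terms with $2^i\gg\log T$ occur. Their contribution is $o(T^2)$.
\end{proof}

\begin{corollary}\label{C:sieve}
Let $S\supseteq S_0$ be finite, and let $U\subseteq\prod_{v\in S}\PP^1(k_v)$ be open and nonempty. The $t\in\PP^1(k)$ that lie in $U$ and satisfy $\fp^2\nmid\ff(t)$ for all $\fp\notin S$ have positive lower density.
\end{corollary}

\begin{proof}
Points of bounded height equidistribute in $\prod_v\PP^1(k_v)$ for a product of probability measures of full support, uniform on residue classes at the finite places \cite[\S6]{Peyre}. If we impose $\fp^2\nmid\ff(t)$ only for $\Nm\fp\le z$, the lower density is therefore at least the measure of $U$ times $\prod_{\fp\notin S}(1-6/\Nm\fp^2)$. This number is positive and independent of $z$. By Proposition~\ref{P:sieve}, the remaining conditions remove a set of upper density $O(1/z)$.
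\end{proof}

\section{Proof of Theorem~\ref{T:fields}}\label{S:fields}

We may assume that $S\supseteq S_0$. Since $k_v^{\times6}$ is open, we may shrink $U$ so that $F$ does not vanish on it and each $c_v(F(t))$, $v\in S$, is constant on it.

By~\eqref{eq:Galois} and Chebotarev's theorem, infinitely many primes of $k(\theta)$ have degree one over $k$ and are inert in $k(\theta,\sqrt{-3})$. So there is a prime $\fq\notin S$ such that $\sqrt{-3}\notin k_\fq$ and $F$ has a zero in $\PP^1(k_\fq)$. Near this simple zero there are nonempty open sets on which $F(t)$ has valuation $1$, respectively $2$, modulo $6$. By Lemma~\ref{L:flip}, the integer $\log_3c_\fq(F(t))$ is even on the first and odd on the second. For one of the two, say $U_\fq$, the sum $\sum_{v\in S\cup\{\fq\}}\log_3c_v(F(t))$ is odd on $U\times U_\fq$.

Apply Corollary~\ref{C:sieve} to $U\times U_\fq$. For the resulting points $t$, Lemma~\ref{L:flip}(1) gives $c_v(F(t))=1$ at all other places. Part (1) now follows from~\eqref{eq:parity}.

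Under the hypothesis of part (2), these fibers have odd rank. This gives the assertions about $\PP^1(k)$ and Zariski density. Finally, let $v$ be real. Each smooth fiber has real locus isomorphic to the circle group, in which every infinite subgroup is dense. The union of these loci is dense in $\calE(k_v)$, and the projection to $\PP^1(k_v)$ is open on it. As the fibers of positive rank lie over a dense subset of $\PP^1(k_v)$, the set $X_F(k)$ is dense in $X_F(k_v)$.\qed

\begin{remark}
For Zariski density in part (2), condition~\eqref{eq:Galois} can be replaced by the existence of a single smooth fiber $\calE_{t_0}$ of odd Selmer corank. Take $S\supseteq S_0$ containing the primes dividing $\ff(t_0)$, and let $U$ be a small neighborhood of $t_0$. The points of Corollary~\ref{C:sieve} then satisfy $c(F(t))=c(F(t_0))$.
\end{remark}

\section{Selmer groups in arithmetic progressions}\label{S:average}

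From now on $k=\Q$. For a nonzero integer $D$ and a real number $Q\ge1$, put
\begin{gather*}
s(D)=\#\Sel_\phi(E_D),\qquad N(D)=\prod_{p\mid6\text{ or }p^2\mid D}p^{v_p(D)+3},\\
\calA(Q)=\{D\in\Z\setminus\{0\}: c(D)=1/3,\ N(D)\le Q\}.
\end{gather*}
We show that $s(D)$ has average $4/3$ on $\calA(Q)$, with a uniform error term.

Recall that $\mathrm{GL}_2(\Z)$-classes of irreducible integral binary cubic forms correspond to orders in cubic fields, with the same discriminant. We need the following facts.
\begin{enumerate}
\item[(a)] Consider an invariant set of forms of density $\mu$, defined by congruences modulo $n$. It contains
\[
c_\infty\frac{\pi^2}{24}\mu R+O(n^4R^{5/6})
\]
irreducible classes with $0<\pm\disc\le R$, where $c_\infty=1/3$ for the sign $+$ and $c_\infty=1$ for the sign $-$ \cite[\S\S5--6]{BST}.
\item[(b)] For squarefree $d$, there are $O_\epsilon(R/d^{2-\epsilon})$ irreducible classes with $|\disc|\le R$ and $d^2\mid\disc$ \cite{BBP}, \cite[\S4]{BTT}.
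\item[(c)] The forms over $\Z_p$ that correspond to the maximal order of an \'etale cubic $\Q_p$-algebra $K_p$ make up one $\mathrm{GL}_2(\Z_p)$-orbit, of measure
\[
(1-p^{-1})(1-p^{-2})\,|\disc K_p|_p/\#\Aut K_p.
\]
For $p\ge5$, the forms with $p^2\nmid\disc$ have measure $(1-p^{-2})^2$ \cite{BST}.
\end{enumerate}

\begin{proposition}\label{P:average}
Let $Q,R\ge1$, let $I\subseteq[-R,R]$ be an interval, and let $b$ and $q\ge1$ be integers. Then, with absolute implied constants,
\[
\sum_{\substack{D\in\calA(Q)\cap I\\ D\equiv b\bmod q}}\bigl(s(D)-\tfrac43\bigr)\ll(Qq)^{O(1)}R^{99/100}.
\]
\end{proposition}

\begin{proof}
Sort the integers $D$ by their sign, by $N=N(D)q^4$, and by their class $a$ modulo $N$. This divides $\{D\in\calA(Q):D\equiv b\bmod q\}$ into at most $2Q^2q^4$ sets of the form
\[
\calD=\{D:\ \pm D>0,\ D\equiv a\bmod N,\ p^2\nmid D\text{ for all }p\nmid N\},
\]
where $6\mid N$ and $v_p(N)\ge v_p(a)+3$ for $p\mid N$. Indeed, for $D\in\calD$ and $p\mid N$ we have $D/a\in1+p^3\Z_p\subseteq\Z_p^{\times6}$, so $N(D)$ and $c(D)$ are constant on $\calD$. The number of $D\in\calD$ with $|D|\le R$ is $V+O(R^{1/2})$, where
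\[
V=\frac RN\prod_{p\nmid N}(1-p^{-2}).
\]
It suffices to show that the sum of $s(D)-1$ over these $D$ is $V/3+O(N^{O(1)}R^{99/100})$.

Over any field of characteristic $0$, classes in $H^1(M_D)$ up to sign correspond to \'etale cubic algebras of discriminant $D$ modulo squares, and nonzero classes correspond to fields. The automorphism group of the algebra has order $2\,\#H^0(M_D)$ for the zero class and $\#H^0(M_D)$ otherwise. For $p\mid N$, let $\Sigma_p$ be the set of algebras that correspond to $L_p$. It does not depend on $D\in\calD$, and
\begin{equation}\label{eq:mass}
\sum_{K_p\in\Sigma_p}\frac{2}{\#\Aut K_p}=c_p(D).
\end{equation}
Let $p\nmid N$. If $p\nmid D$, then $L_p$ consists of the unramified classes. If $p\mid D$, then $H^1(\Q_p,M_D)=0$. In both cases an algebra $K_p$ of discriminant $D$ modulo squares comes from $L_p$ if and only if $v_p(\disc K_p)=v_p(D)$.

Fix one of the $N^{O(1)}$ tuples $(K_p)\in\prod_{p\mid N}\Sigma_p$, and define $u\in\Q_{>0}$ by
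\[
u^2=\prod_{p\mid N}p^{v_p(\disc K_p)-v_p(a)}.
\]
Since $v_p(\disc K_p)\le5$, we have $u\le N$. A cubic field $K$ with these completions defines a pair of nonzero elements of $\Sel_\phi(E_D)$ exactly when $\disc K=u^2D$. We must therefore count the classes of irreducible forms $f$ with $0<\pm\disc f\le u^2R$ such that
\begin{itemize}
\item for $p\mid N$, the form $f$ lies in the orbit attached to $K_p$ and $\disc f\in u^2(a+N\Z_p)$;
\item for $p\nmid N$, we have $p^2\nmid\disc f$.
\end{itemize}

The first condition is defined by congruences modulo $N^{O(1)}$. An element of $\mathrm{GL}_2(\Z_p)$ multiplies the discriminant by the square of its determinant. So on the orbit attached to $K_p$, the discriminant is uniformly distributed over a coset of $\Z_p^{\times2}$. This coset has measure $\frac12|2|_p(1-p^{-1})|\disc K_p|_p$ and contains $u^2(a+N\Z_p)$. By (c), the first condition at $p$ has measure
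\[
(1-p^{-2})\,\frac{2}{\#\Aut K_p}\,\frac{|u^2N|_p}{|2|_p}.
\]
We impose the second condition by inclusion--exclusion over squarefree $d$ prime to $N$ with $d^2\mid\disc f$, using (a) for $d\le R^{1/60}$ and (b) for larger $d$. The total error, including that from completing the Euler product, is $O(N^{O(1)}R^{59/60+\epsilon})$. Since $\prod_{p\mid N}|u^2N|_p/|2|_p=2/(u^2N)$, the main term is
\[
c_\infty\frac{\pi^2}{24}\,u^2R\cdot\frac{6}{\pi^2}\cdot\frac{2}{u^2N}\prod_{p\mid N}\frac{2}{\#\Aut K_p}\prod_{p\nmid N}(1-p^{-2})
=\frac{V}{2}\,c_\infty\prod_{p\mid N}\frac{2}{\#\Aut K_p}.
\]
Each field accounts for two Selmer elements. Summing over the tuples and using~\eqref{eq:mass}, we obtain the main term $c(D)V=V/3$.
\end{proof}

Write $e(\alpha)=e^{2\pi i\alpha}$ and $\hat r(\alpha)=\sum_Dr(D)e(\alpha D)$, and let $\|\alpha\|$ be the distance from $\alpha$ to $\Z$. Given $Q$ and $R$, let $\fM$ be the set of $\alpha\in\R/\Z$ with $\|q\alpha\|\le Q/R$ for some integer $1\le q\le Q$. Let $\fm$ be its complement.

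\begin{corollary}\label{C:Fourier}
Let $r\colon\Z\to[0,1]$ be supported on the nonzero $D\in[-R,R]$ for which $E_D(\Q)$ is finite. Then
\[
\Bigl(\frac1R\sum_{D\in\calA(Q)}r(D)\Bigr)^2\ll\frac1R\int_{\fm}|\hat r(\alpha)|^2\,d\alpha+Q^{O(1)}R^{-1/100}.
\]
\end{corollary}

\begin{proof}
Put $\calA=\calA(Q)\cap[-R,R]$. Write $r=g+h$, where $g(D)=\int_{\fM}\hat r(\alpha)e(-\alpha D)\,d\alpha$. Then $\sum_D|h(D)|^2=\int_\fm|\hat r|^2$.

The set $\fM$ has measure $O(Q^2/R)$, so $\int_\fM|\hat r|\ll Q^2$. If $\alpha,\alpha'\in\fM$, then $\alpha-\alpha'$ lies within $2Q/R$ of a fraction with denominator at most $Q^2$. Expand $|g|^2$ as a double integral over $\fM$. Proposition~\ref{P:average} and partial summation then give
\[
\sum_{D\in\calA}\bigl(s(D)-\tfrac43\bigr)|g(D)|^2\ll Q^{O(1)}R^{99/100}.
\]
Let $\calA_0$ be the subset of $\calA$ on which $s(D)=1$. Elsewhere $s(D)\ge3$, so
\[
\frac53\sum_{\calA}|g|^2\le\sum_{\calA}\bigl(s-\tfrac43\bigr)|g|^2+2\sum_{\calA_0}|g|^2.
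\]
By Corollary~\ref{C:rank}, the function $r$ vanishes at all but $O(R^{1/2})$ elements of $\calA_0$. Hence $\sum_{\calA_0}|g|^2\ll\sum|h|^2+R^{1/2}$, and therefore
\[
\sum_\calA r^2\ll\sum_D|h(D)|^2+Q^{O(1)}R^{99/100}.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Diagonal surfaces: proof of Theorem~\ref{T:diagonal}}\label{S:diagonal}

The theorem of Desjardins and Winter \cite{DW} says that rational points are Zariski dense on $w^2=z^3+Ax^6+By^6$ if some smooth fiber over a rational point other than $[1:0]$ and $[0:1]$ has positive rank. So if $(A,B)$ is exceptional, then $E_D(\Q)$ is finite for every nonzero $D=Am^6+B$ with $m\ne0$. We first show that many of these values lie in $\calA(Q)$.

\begin{lemma}\label{L:local}
There is an absolute constant $C\ge1$ with the following property. Let $\gamma>0$, let $H$ be an integer that is large in terms of $\gamma$, and put $Y=H^\gamma$. Let $A$ and $M$ be integers with
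\[
0<|A|\le H,\qquad M\ge Y^{2C},\qquad H\le|A|M^6\le H^{3/2}.
\]
Let $\calB$ be a set of at least $HY^{-1/4}$ nonzero integers in $[-H,H]$. Then at least $HMY^{-C}$ pairs $(B,m)$ with $B\in\calB$ and $M<m\le2M$ satisfy $Am^6+B\in\calA(Y^C)$.
\end{lemma}

\begin{proof}
The hypotheses give $Y^C\le H^{1/8}$. Put $\ell=\log H$. Call $B$ \emph{regular} if
\begin{enumerate}
\item[(i)] $\prod_{p\mid6\text{ or }p^2\mid B}p^{v_p(B)}\le Y$ and $\gcd(A,B)\le Y$;
\item[(ii)] $-AB$ is a nonzero square modulo at least $\ell$ odd primes $q\le\ell^{10}$ with $q\equiv2\bmod3$.
\end{enumerate}
If (i) fails, then $B$ is divisible by a squarefull number greater than $Y/6$ or by a divisor of $A$ greater than $Y$. This happens for $O_\gamma(HY^{-1/2})$ values of $B$.

For (ii), choose $\lceil\ell\rceil$ disjoint sets, each consisting of at least $\ell^8$ primes $q\le\ell^{10}$ with $q\equiv2\bmod3$ and $q\nmid2A$. If (ii) fails, then for one of these sets $B$ avoids $(q-1)/2$ prescribed classes modulo each of its primes $q$. A product of $j=\lfloor\ell/(20\log\ell)\rfloor$ such primes is at most $H^{1/2}$. The arithmetic large sieve \cite[\S7.4]{IK} thus bounds the number of these $B$ by $O(H/L)$, where
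\[
L\ge(\ell^8/2j)^j\ge\ell^{7j}\ge H^{1/3}.
\]
So (ii) fails for $O(\ell H^{2/3})$ values of $B$, and at least half of the elements of $\calB$ are regular.

Fix a regular $B$ and write $D=Am^6+B$, which has the sign of $A$. Let $S$ be the set of primes with $p\mid6\gcd(A,B)$ or $p^2\mid B$, and put $K_0=\prod_{p\in S}p^{v_p(B)+3}$. By (i), we have $K_0\ll Y^8$ and $\#S\ll\log Y/\log\log Y$. If $K_0\mid m$, then $D/B\in\Z_p^{\times6}$ for $p\in S$. Hence
\[
c_\infty(D)\prod_{p\in S}c_p(D)=3^n,
\]
where $n$ is independent of $m$ and $|n|\le3\,\#S+1$.

Choose $|n+1|$ of the primes $q$ in (ii); none of them is in $S$. Modulo such a prime, $-B/A$ is a nonzero square and hence a sixth power. By Hensel's lemma there is a class of $m$ modulo $q^3$ on which $v_q(D)=2$ and $D/q^2$ has a prescribed quadratic character. By Lemma~\ref{L:flip}, we can arrange that these primes contribute $3^{-n-1}$ to $c(D)$. Put $K=K_0\prod q^5$. Since $q\le\ell^{10}$ and $\log\log Y\sim\log\ell$, we have $K\le Y^{C-1}$ for an absolute constant $C$; this defines $C$. We have found a class of $m$ modulo $K$ with the following property: if $p^2\nmid D$ for all $p\nmid K$, then $c(D)=1/3$ and $N(D)\mid K$.

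Let $p\nmid K$. Then $p\ge5$, and the congruence $D\equiv0\bmod p^2$ has no solution $m$ if $p\mid B$, and at most six solutions otherwise. Now $6\sum_{p\ge5}p^{-2}<0.6$ and $M/K\ge Y^{C+1}$. So at least $M/(3K)$ integers $m\in(M,2M]$ in our class satisfy $p^2\nmid D$ for all $p\nmid K$ with $p\le Y^C$. Summing over regular $B$ gives at least $\frac16HMY^{3/4-C}$ pairs.

Finally, $|D|\ll H^{3/2}$. So for each $m$ there are $O(HY^{-C}+H^{3/4})$ values of $B$ with $p^2\mid D$ for some $p>Y^C$. Discarding these costs $O(HMY^{-C})$ pairs.
\end{proof}

In what follows, $\gamma$ is a small absolute constant, $H$ is a large integer, and $Y=H^\gamma$. We prove the theorem with $\delta=\gamma/4$.

\begin{proof}[Proof of Theorem~\ref{T:diagonal}(1)]
Let $H$ be large in terms of $A$, and let $\calB$ be the set of $B\in[-H,H]$ for which $(A,B)$ is exceptional. Suppose that $\#\calB\ge HY^{-1/4}$. Put $M=\lceil H^{1/6}\rceil$ and $R=65|A|M^6$, and define
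\[
r(D)=\frac1M\,\#\{m\in(M,2M]: D-Am^6\in\calB\}.
\]
This function satisfies the hypotheses of Corollary~\ref{C:Fourier}. For $Q\ge Y^C$, Lemma~\ref{L:local} gives $\sum_{\calA(Q)}r\ge HY^{-C}$.

We have $\hat r=\widehat{1_\calB}\cdot W$, where $W(\alpha)=M^{-1}\sum_{M<m\le2M}e(\alpha Am^6)$. Weyl's inequality, in the form \cite[Lemma~4.4]{GT}, says that if $|W(\alpha)|\ge\epsilon$ with $0<\epsilon<1/2$, then $\|qA\alpha\|\ll\epsilon^{-O(1)}M^{-6}$ for some integer $1\le q\ll\epsilon^{-O(1)}$. So if $Q$ is a large enough absolute power of $Y$, then $|W|\le Y^{-2C}$ on $\fm$. Parseval's identity and Corollary~\ref{C:Fourier} now yield
\[
Y^{-2C}\ll_AY^{-4C}+Y^{O(1)}H^{-1/100}.
\]
The exponent $O(1)$ is absolute, so this is false for small $\gamma$ and large $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diagonal}(2)]
Let $\calB$ be the set of exceptional pairs in $[-H,H]^2$, and suppose that $\#\calB\ge10H^2Y^{-1/4}$. Put $M=\lceil Y^{3C}\rceil$, $R=65HM^6$ and $Q=M^{13}$. We take $\gamma$ so small that $M^6\le H^{1/2}$. Define
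\[
r(D)=\frac{M^5}{3H}\sum_{M<m\le2M}\#\{(A,B)\in\calB: Am^6+B=D\}.
\]
Each term of the sum is at most $3H/M^6$, so Corollary~\ref{C:Fourier} applies to $r$. At least $HY^{-1/4}$ values of $A$ satisfy $|A|\ge H/M^6$ and occur in at least $HY^{-1/4}$ elements of $\calB$. Applying Lemma~\ref{L:local} to each of them gives
\[
\frac1R\sum_{D\in\calA(Q)}r(D)\gg Y^{-C-1/4}.
\]

Put $J=HM^6$ and fix $\beta\in[0,1/J)$. We claim that the points $(m^6\alpha,\alpha)\in(\R/\Z)^2$, with $M<m\le2M$ and $\alpha\in\fm\cap(\beta+J^{-1}\Z)$, are $1/H$-separated in the maximum norm. Suppose that two distinct pairs $(m,\alpha)$ and $(m',\alpha')$ give points at a smaller distance. If $m=m'$, then $1/H\le m^6\|\alpha-\alpha'\|\le1/2$, which is a contradiction. If $m\ne m'$, then $\|(m^6-m'^6)\alpha\|\le65M^6/H\le Q/R$, which contradicts $\alpha\in\fm$.

By the two-dimensional large sieve inequality \cite{Huxley}, the sum of $|\widehat{1_\calB}|^2$ over these points is $O(H^2\,\#\calB)=O(H^4)$. Integrating over $\beta$ and applying the Cauchy--Schwarz inequality to the sum over $m$, we get
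\[
\int_\fm|\hat r|^2\ll\frac{M^{11}}{H^2}\sum_{M<m\le2M}\int_\fm\bigl|\widehat{1_\calB}(m^6\alpha,\alpha)\bigr|^2d\alpha\ll\frac{M^{11}}{H^2}\cdot\frac{H^4}{J}\ll\frac RM.
\]
Corollary~\ref{C:Fourier} gives $Y^{-2C-1/2}\ll Y^{-3C}+Y^{O(1)}H^{-1/100}$, which is again false for small $\gamma$ and large $H$.
\end{proof}

\end{document}
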